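# A short proof that projective spaces have small complete caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $PG(N,q)$ has a complete cap of size at most $q^{(N-1)/2}\log^c q$. Points are added one at a time so as to keep a single potential function small. The proof needs only first and second moments of one step, and it works in every Steiner system. A separate argument shows that the constants can be taken independent of $N$.

## 1. Introduction

A *cap* is a set of points with no three collinear. It is *complete* if it lies in no larger cap. Counting the points on secants shows that a complete cap in $PG(N,q)$ has $\Omega(q^{(N-1)/2})$ points. Logarithms are natural.

**Known results.** Kim and Vu [6] proved that every projective plane of large order $q$ has a complete cap of size at most $\sqrt q\log^c q$. Bartoli, Marcugini and Pambianco [1] extended their argument to obtain the following theorem, with the bound $O(q^{(N-1)/2}\log^{300}q)$.

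> There are constants $c$ and $M$ such that every projective space of order $q\ge M$ and dimension $N$ has a complete cap of size at most $q^{(N-1)/2}\log^c q$.

For fixed $N$, the best general bound is now $(1+o(1))\sqrt{(N+1)q^{N-1}\log q}$. Schillewaert and Verstraëte [10] deduce it from a theorem on maximal independent sets in set systems. All three proofs use the nibble method, which adds a random batch of points in each round and requires concentration estimates for the effect of each batch. Algebraic constructions are known for even $q$ (see [3]). For $N\equiv1\pmod 4$, Cossidente, Csajbók, Marino and Pavese [2] construct complete caps of size $O(q^{(N-1)/2})$.

**What is new.** The main contribution is a much simpler proof of the theorem above. A *Steiner system* consists of $v$ points and a family of lines of a common size $s\ge3$, such that any two points $x,y$ lie on exactly one line $xy$. Each point lies on $r=(v-1)/(s-1)$ lines.

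**Theorem 1.** *Every Steiner system has a complete cap of size $O(\sqrt r\,\log^{25/2}v)$, with an absolute implied constant.*

A projective space of order $q$ and dimension $N$ has $r\le2q^{N-1}$ and $v\le 2q^N$. So for each $N\geq 2$ and all large $q$ it has a complete cap of size at most $q^{(N-1)/2}\log^{13}q$. This gives the theorems of [1] and [6], though not the sharper logarithmic factor of [10]. The entire proof is in Section 2. It uses no nibble and quotes no concentration inequality.

The proofs in [1] and [10] treat $N$ as fixed. The statement in [1] can also be read as asking for $M$ independent of $N$. Section 3 deduces this stronger form from Theorem 1. I know of no earlier proof of it for odd $q$.

**Theorem 2.** *There is an absolute constant $M$ such that every projective space of order $q\ge M$ and of any dimension $N\ge2$ has a complete cap of size at most $q^{(N-1)/2}\log^{15}q$.*

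**The idea and its sources.** Each uncovered point carries a weight, which is its probability of being chosen next. A point that escapes being covered has its weight raised, so that its expected weight is unchanged. We keep the total weight at most 1 and make all surviving weights grow at nearly the same rate. Once they are large, few points can be uncovered.

Reweighting of this kind appears in the work of Johansson [5] and in the process of Martinsson [7], developed further with Steiner. Pham, Le Quang-Ham and Xue [8] use it to find large caps. The exponential potential is the usual device of the method of conditional expectations [9]. The quantities $D,K,T$ below are weighted versions of quantities tracked in [1, 6].

## 2. Proof of Theorem 1

All implied constants are absolute, so we may assume that $v$ is large. We may also assume that there is more than one line. Joining a point to the points of a line not through it gives $r\ge s$, and hence $v\le r^2$. Let $V$ be the point set, and put
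$$L=\log v,\qquad \tau=\frac{r(s-1)(s-2)}{4v^2}=\Theta(1/r),\qquad m=\Big\lceil 2\sqrt{L/\tau}\,\Big\rceil=\Theta(\sqrt{rL}).$$
Thus $\tau=\Theta(L/m^2)$, and $m$ exceeds any fixed power of $L$. Also put
$$h=\frac Lm,\qquad \kappa=\frac1{L^5m},\qquad \lambda=\frac1{L^8m},\qquad \eta=\frac1{L^{12}m}.$$

### The potential

Given a cap $A$, a point is *free* if it is neither in $A$ nor on a secant of $A$. A *state* consists of a time $i\le m$, a cap $A$ with $|A|\le i$, and weights $w(x)$ that are positive on free points and zero elsewhere. Write $w(S)=\sum_{x\in S}w(x)$. For free $x$, define the cone
$$\Gamma(x)=\{x\}\cup\bigcup_{a\in A}xa .$$
Adding a free point $z$ to $A$ *kills* the free point $x$ (makes it non-free) exactly when $z\in\Gamma(x)$, or equivalently $x\in\Gamma(z)$.

For distinct free $x,y$, put $C(x,y)=xy\cup(\Gamma(x)\cap\Gamma(y))$ and
$$D(x)=w(\Gamma(x)),\qquad K(x,y)=w(C(x,y)),\qquad T(x)=\sum_{(y,u)}w(y)w(u).$$
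The last sum is over all ordered pairs such that $x,y,u$ are distinct and collinear.

The *scores* of the state are the numbers
$$2w(V)-1,\qquad \frac{w(\ell)}\lambda,\qquad \frac{K(x,y)}\kappa,\qquad \pm m\big(D(x)-i\tau\big),\qquad \pm Lm^2\big(T(x)-\tau\big),$$
for all lines $\ell$, all free $x$, and all free $y\ne x$. The state is *good* if every score is at most 1, that is,
$$w(V)\le1,\quad w(\ell)\le\lambda,\quad K(x,y)\le\kappa,\quad |D(x)-i\tau|\le\frac1m,\quad |T(x)-\tau|\le\frac1{Lm^2}.\tag{1}$$
In a good state $D(x)=O(h)$ and $T(x)=O(\tau)$. The *potential* is
$$\Phi=\sum_{\text{scores }Z}\exp(L^2Z).$$
Any state with $\Phi\le\exp(L^2)$ is good.

### One step

From a good state, choose a point $z$ with probability $w(z)$ and add it to $A$. With the remaining probability $1-w(V)$, *pass* and add nothing. In either case increase $i$ by 1, and give each previously free point $u$ the weight
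$$w'(u)=\begin{cases}0&\text{if $u$ is killed},\\ w(u)/(1-D(u))&\text{otherwise}.\end{cases}$$
Primes denote values after the step, and $\Delta$ denotes increments.

**Lemma 3.** *If a state at time $i<m$ is good and all its weights are at most $\eta$, then $\mathbb E\Phi'\le(1+O(L/m))\Phi$.*

*Proof.* Say that a score *survives* if none of the free points $x,y$ indexing it is killed. Only surviving scores contribute to $\Phi'$. We nevertheless define $Z'$ in every outcome, using $w'$ and $\Gamma'(x)=\Gamma(x)\cup xz$. Here $xz$ means $\{x\}$ if $z=x$ or if we pass.

We will show that every score $Z$ satisfies
$$\Delta Z\le L^{-2}\ \text{ if $Z$ survives},\qquad \mathbb E\,\Delta Z=O\Big(\frac1{Lm}\Big),\qquad \mathbb E(\Delta Z)^2=O\Big(\frac1{L^3m}\Big).\tag{2}$$
This suffices. The polynomial $1+t+t^2$ is always positive and is at least $e^t$ for $t\le1$, so (2) gives
$$\mathbb E\big[\mathbf 1_{Z\text{ survives}}\exp(L^2\Delta Z)\big]\le1+L^2\,\mathbb E\Delta Z+L^4\,\mathbb E(\Delta Z)^2=1+O(L/m).$$
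Multiplying by $\exp(L^2Z)$ and summing proves the lemma.

**Fixed sets.** A free point $u$ is killed with probability $D(u)$. Hence
$$\mathbb Ew'(u)=w(u),\qquad w'(u)\le(1+O(h))w(u),\qquad \operatorname{Var}w'(u)=O(\eta h)\,w(u).$$
For distinct free $y,u$, by (1) and $h^2\le\kappa$,
$$\operatorname{Cov}(w'(y),w'(u))=w(y)w(u)\,\frac{w(\Gamma(y)\cap\Gamma(u))-D(y)D(u)}{(1-D(y))(1-D(u))}=O(\kappa)\,w(y)w(u).\tag{3}$$
So for any set $S$ fixed before the step, the change $G_S=w'(S)-w(S)$ satisfies
$$\mathbb EG_S=0,\qquad G_S\le O(h)\,w(S),\qquad \mathbb EG_S^2=O\big(\kappa\, w(S)^2+\eta h\,w(S)\big).\tag{4}$$
Suppose that $b\ge\lambda$ and $w(S)\le 2b$. Then $G_S/b$ has mean 0, is at most $O(h)$, and has second moment $O(\kappa+\eta h/\lambda)=O(1/(L^3m))$. Taking $(S,b)=(V,\tfrac12)$ and $(S,b)=(\ell,\lambda)$ proves (2) for the first two kinds of score.

**The score of $K(x,y)$.** Write $C=C(x,y)$. Then $\Delta K=G_C+J$, where $J=w'(C'\setminus C)$. The term $G_C/\kappa$ was just dealt with (take $b=\kappa$). Since $C'\setminus C\subseteq xz\cup yz$, we have $0\le J=O(\lambda)$.

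A point $u$ contributing to $J$ differs from $z$ and lies off $xy$, so it cannot lie on both $xz$ and $yz$. Therefore either $u\in\Gamma(y)$ and $z\in xu$, or $u\in\Gamma(x)$ and $z\in yu$. A given line contains $z$ with probability at most $\lambda$, so
$$\mathbb EJ=O\big(\lambda(D(x)+D(y))\big)=O(\lambda h).$$
Thus $J/\kappa$ is $O(L^{-3})$, has mean $O(L^{-3}h)$, and has second moment $O(L^{-6}h)$. This proves (2).

**The scores of $D(x)$.** Here $\Delta D=G_{\Gamma(x)}+I$, where $I=w'(xz\setminus\Gamma(x))=O(\lambda)$. If we pass or $z\in\Gamma(x)$, then $I=0$. Otherwise the line $xz$ misses $A$. It then meets $\Gamma(x)$ only in $x$, and $z$ is its only killed point. Hence
$$\mathbb EI=(1+O(h))\sum_{z\notin\Gamma(x)}w(z)\,w(xz\setminus\{x,z\}).$$
The same sum over all $z\ne x$ is $T(x)$, and the omitted terms total at most $\lambda D(x)$. By (1) and (4),
$$\mathbb E\Delta D=\mathbb EI=T(x)+O(h\tau+h\lambda)=\tau+O\Big(\frac1{Lm^2}\Big),$$
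$$\mathbb E(\Delta D-\tau)^2=O(\kappa h^2+\eta h^2+\lambda\tau+\tau^2)=O\Big(\frac1{L^3m^3}\Big).$$
If $x$ survives, then either we pass or $z\ne x$. In the latter case the weight killed in $\Gamma(x)$ is at most $K(x,z)\le\kappa$. In both cases
$$|\Delta D-\tau|=O(\kappa+h^2+\lambda+\tau)=O\Big(\frac1{L^5m}\Big).$$
Since $\Delta Z=\pm m(\Delta D-\tau)$, these three estimates give (2).

**The scores of $T(x)$.** By (3), $\mathbb E\Delta T=O(\kappa\tau)$. Let $R$ be the sum of the terms of $T(x)$ that involve a killed point. The other terms grow by a factor $1+O(h)$, so $\Delta T=O(h\tau)-R$.

The killed points have total weight $O(h)$ and each line has weight at most $\lambda$, so $R=O(h\lambda)$. Each term involves a killed point with probability $O(h)$, so $\mathbb ER=O(h\tau)$. As $\tau\le\lambda$, we get $|\Delta T|=O(h\lambda)$ and $\mathbb E|\Delta T|=O(h\tau)$, and hence $\mathbb E(\Delta T)^2=O(h^2\lambda\tau)$. For $\Delta Z=\pm Lm^2\Delta T$, this says
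$$|\Delta Z|=O(L^{-6}),\qquad \mathbb E\Delta Z=O\Big(\frac1{L^3m}\Big),\qquad \mathbb E(\Delta Z)^2=O\Big(\frac1{L^3m}\Big).$$
This completes the proof of (2). ∎

### Running the process

Start at time 0 with $A=\varnothing$ and all weights equal to $1/(2v)$. Then
$$w(V)=\tfrac12,\qquad w(\ell)=K(x,y)=\frac s{2v}=O(L/m^2),\qquad D(x)=\frac1{2v},\qquad T(x)=\tau.$$
So each of the $O(v^2)$ scores is at most $L^{-2}$, and $\Phi\le v^3$.

As long as $i<m$ and all weights are at most $\eta$, take the outcome of the step that minimizes $\Phi'$. By Lemma 3 and induction, every state reached satisfies
$$\Phi\le v^3(1+O(L/m))^m=\exp(O(L))\le\exp(L^2),$$
and is therefore good.

Let $i$ be the time at which we stop, and let $D_j(x)$ be the value of $D(x)$ at time $j$. By (1), $-\log(1-D_j(x))=j\tau+O(1/m)$. So every point $x$ that is still free has weight
$$w(x)=\frac1{2v}\prod_{j<i}\frac1{1-D_j(x)}=\frac1{2v}\exp\Big(\tau\binom i2+O(1)\Big).$$
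In particular, these weights agree up to a constant factor. If we stopped because some weight exceeds $\eta$, they are all $\Omega(\eta)$. If we stopped because $i=m$, they are all $\Omega(1)$, since $\tau\binom m2\ge L$.

As $w(V)\le1$, in either case only $O(1/\eta)$ points are free. Extend $A$ to a complete cap. Only free points can be added, so the result has size at most
$$m+O(1/\eta)=O(mL^{12})=O(\sqrt r\,L^{25/2}).$$
This proves Theorem 1. ∎

## 3. Constants independent of the dimension

This section is needed only for Theorem 2. We apply Theorem 1 in bounded dimension and then use a product construction. Products of caps are a standard tool; see for example [4].

The first lemma is due to Cossidente, Csajbók, Marino and Pavese [2]. We use their construction and give a shorter verification.

**Lemma 4.** *Let $q>2$ and let $k\ge3$ be odd. There are disjoint sets $P_1,P_2\subset\mathbb F_q^{2k}$, each of size $(q^k-1)/(q-1)$, such that any three vectors of $P_1\cup P_2$ are linearly independent, and every vector has the form $\alpha p_1+\beta p_2$ with $p_i\in P_i$ and $\alpha,\beta\in\mathbb F_q$.*

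*Proof.* Let $F=\mathbb F_{q^k}$. Take $\omega=-1$ if $q$ is odd, and $\omega\in\mathbb F_q\setminus\{0,1\}$ if $q$ is even. With $x$ running over representatives of $F^*/\mathbb F_q^*$, put
$$P_1=\{(x^2,x^{q+1})\},\qquad P_2=\{(x^2,\omega x^{q+1})\}.$$
A linear relation among three vectors of one $P_i$ gives $\sum_j a_jx_j^2(x_j^{q-1})^l=0$ for $l=0,1,2$, the last equation being the $q$-th power of the first. The elements $x_j^{q-1}$ are distinct, so the relation is trivial by Vandermonde.

Let $\Sigma_i$ be the set of linear combinations of two vectors of $P_i$. It suffices to prove $\Sigma_1\cap\Sigma_2=\{0\}$. This gives disjointness and the independence of mixed triples. It also makes the $q^{2k}$ sums of a vector of $\mathbb F_qP_1$ and a vector of $\mathbb F_qP_2$ distinct, so they fill the space.

Let $(u,t)=(ax^2+by^2,\ ax^{q+1}+by^{q+1})\in\Sigma_1$ be nonzero, with $x/y\notin\mathbb F_q$. Since $k$ is odd, $(x/y)^2\notin\mathbb F_q$, and so $u\ne0$. We must show that $(u,t/\omega)\notin\Sigma_1$.

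If $q$ is even, rescale $x,y$ by $\sqrt a,\sqrt b$, so that $a=b=1$ and $\sqrt u=x+y$. With $\xi=x/(x+y)$ we get $t/(\sqrt u)^{q+1}=1+\xi+\xi^q$, which has trace 1 over $\mathbb F_q$. This trace condition cannot hold for both $t$ and $t/\omega$.

If $q$ is odd, work in $\mathbb F_{q^{2k}}$. The automorphism $\sigma:z\mapsto z^{q^{k+1}}$ fixes $\mathbb F_{q^2}$ and acts on $F$ as the $q$-th power. Put $z_\pm=\sqrt a\,x\pm\sqrt{-b}\,y$. Then $z_+z_-=u$, and the roots of $X^2-2tX+u^{q+1}$ are $z_+^\sigma z_-$ and $z_-^\sigma z_+$. Both roots have the same norm over $\mathbb F_{q^2}$ as $u$. Replacing $t$ by $-t$ negates the roots, and hence their norms, because $k$ is odd. So this norm condition cannot hold for both $t$ and $-t$. ∎

In the next lemma, caps and completeness refer to affine space.

**Lemma 5.** *Let $7\le n\le10$ and let $q$ be large. There are complete caps $C_1,C_2\subset\mathbb F_q^n$ of size $O(q^{n/2}\log^{29/2}q)$ such that $\alpha C_1+\beta C_2=\mathbb F_q^n$ for all $\alpha,\beta\in\mathbb F_q^*$.*

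*Proof.* Put $j=n-6$ and $d=n-3$. We use three facts.

(i) Every complete cap in $\mathbb F_q^l$, $l\ge1$, has at least $q^{(l-1)/2}$ points, since its secants cover the space. For $l\le7$, Theorem 1 provides one, $S_l$, of size $O(q^{(l-1)/2}\log^{25/2}q)$.

(ii) If $A,Y\subseteq\mathbb F_q^d$ and $\phi$ is a uniformly random affine bijection, then
$$\Pr(\phi A\cap Y\ne\varnothing)\ge\tfrac12\min(1,\mu),\qquad\text{where }\mu=|A||Y|/q^d.$$
Indeed, by 2-transitivity $|\phi A\cap Y|$ has mean $\mu$ and second moment at most $\mu+\mu^2$. Now apply Cauchy–Schwarz.

(iii) Let $\nu(x)=x^{q+1}$ and $Q=\{(x,\nu(x)):x\in\mathbb F_{q^2}\}\subset\mathbb F_q^3$. For nonzero $\alpha,\beta\in\mathbb F_q$ with $\alpha+\beta=1$,
$$\alpha\nu(x)+\beta\nu(y)-\nu(\alpha x+\beta y)=\alpha\beta\,\nu(x-y).$$
The norm $\nu$ vanishes only at 0 and takes each nonzero value $q+1$ times. So $Q$ is a cap, $\alpha Q+\beta Q=\mathbb F_q^3$ for all such $\alpha,\beta$, and each point off $Q$ lies on $(q-2)(q+1)/2$ secants. It follows that $Q\times S_j$ is a complete cap in $\mathbb F_q^d$. Its size is at least $q^{d/2}$ and is $O(q^{d/2}\log^{25/2}q)$.

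Given complete caps $A_b\subset\mathbb F_q^d$ for $b\in Q$, take independent random affine bijections $\phi_b$ and form
$$C=\bigcup_{b\in Q}\{b\}\times\phi_bA_b\subset\mathbb F_q^n.$$
This is a cap, because $Q$ and all the fibres are caps. We claim that it is complete with probability $1-o(1)$. Points $(g,g')$ with $g\in Q$ are covered within their fibre. If $g\notin Q$, consider a secant $g=\alpha b+\beta b'$ of $Q$. Conditioning on $\phi_{b'}$ and using (i) and (ii), we get $g'\in\alpha\phi_bA_b+\beta\phi_{b'}A_{b'}$ with probability at least $1/(2q)$. The $\Omega(q^2)$ secants through $g$ use disjoint pairs $b,b'$. So $(g,g')$ is uncovered with probability $\exp(-\Omega(q))$, and a union bound proves the claim.

*Choice of $C_2$.* Take every $A_b=S_d$. For $x\in\mathbb F_q^3$, each $\phi_bA_b$ meets $\mathbb F_q^j\times\{x\}$ with probability at least $\frac12q^{j/2-2}$, by (i), (ii) and $j\le4$. By Chernoff's bound, at least $\frac14q^{j/2}$ of the $q^2$ fibres do so, except with probability $\exp(-\Omega(\sqrt q))$. Fix a complete outcome in which this holds for all $x$, and reverse the order of the coordinates. The resulting cap $C_2$ has at least $\frac14q^{j/2}$ points in every set $\{x\}\times\mathbb F_q^d$.

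*Choice of $C_1$.* Take $A_b=Q\times S_j$ for $\lceil q^{3/2}\log^2q\rceil$ points $b$, and $A_b=S_d$ for the rest. Fix $\alpha,\beta\ne0$ and $g\in\mathbb F_q^n$. The set $Y=\alpha^{-1}(g-\beta C_2)$ also has at least $\frac14q^{j/2}$ points in every $\{b\}\times\mathbb F_q^d$. By (ii), the large fibres meet $Y$ independently, each with probability at least $\frac18q^{-3/2}$. Hence
$$\Pr(g\notin\alpha C_1+\beta C_2)\le\exp(-\tfrac18\log^2q).$$
A union bound over the at most $q^{12}$ triples $(\alpha,\beta,g)$ gives a complete cap $C_1$ with the required property. The size bounds follow from (i) and (iii). ∎

**Proof of Theorem 2.** For $N\le20$, apply Theorem 1. For $N\ge21$ the space is $PG(N,q)$, by the Veblen–Young theorem. Write $N+1=2k+n$ with $k$ odd and $7\le n\le10$. With the sets from Lemmas 4 and 5, put
$$B=(P_1\times C_1)\cup(P_2\times C_2)\subset\mathbb F_q^{2k}\times\mathbb F_q^n.$$

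Consider a linear relation among three vectors of $B$. By Lemma 4, the coefficients of vectors with the same first component sum to zero. A nontrivial relation would therefore give an affine dependence among at most three distinct points of one $C_i$, which is impossible. So $B$ represents a cap in $PG(N,q)$, of size
$$O(q^{k-1+n/2}\log^{29/2}q)=O(q^{(N-1)/2}\log^{29/2}q).$$

Now take a vector $(f,g)$ with $f\ne0$, and write $f=\alpha p_1+\beta p_2$. If $\alpha\beta\ne0$, then $g\in\alpha C_1+\beta C_2$, so $(f,g)$ lies on a secant of $B$. Otherwise we may scale so that $f=p_i$, and the completeness of $C_i$ gives the same conclusion.

Thus all free points have $f=0$, and there are at most $q^{10}\le q^{(N-1)/2}$ of them. Any completion of $B$ therefore has size $O(q^{(N-1)/2}\log^{29/2}q)$. The implied constant and the lower bound required of $q$ are absolute, which proves the theorem. ∎
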